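# Cycle affinities bound the speed up of self-averaging at all times and frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady currents reduce the variance of long time averages, and Aslyamov and Esposito have bounded this gain by the cycle affinities. We find the optimal bound and show that it holds on every time scale. Let $\chi$ be the largest normalized antisymmetric integrated covariance of a Markov jump process. At every frequency, the power spectrum of any real state observable lies within a factor $1+\chi^2$ of its value in the equilibrium process with the same steady state and activities. This factor is attained in every network, and it also bounds the variance of measurements of any finite duration. The resulting affinity bound on the speed up is optimal for every graph and every set of affinities. We further give necessary and sufficient conditions on integrated covariances at bounded affinity, and we bound the affinity from below by the slope of a single spectrum. The spectral bounds extend to diffusions. For exclusion processes with balanced hopping rates, they hold with the single-particle affinities at any filling.

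## I. Introduction

Breaking detailed balance changes how a system fluctuates even when its stationary distribution is held fixed. For observables $x,y$ in a steady state, write $\Delta x=x-\langle x\rangle$ and $C_{yx}(t)=\langle\Delta y(t)\Delta x(0)\rangle$. Long measurements are described by the symmetric and antisymmetric integrated covariances (SICov and AICov),

$$\langle\!\langle y,x\rangle\!\rangle_\pm=\int_0^\infty dt\,[C_{yx}(t)\pm C_{xy}(t)],\tag{1}$$

and by the correlation time $\tau_x=\langle\!\langle x,x\rangle\!\rangle_+/\langle\Delta x^2\rangle$. Measurements of finite duration depend on the whole power spectrum

$$S_x(\omega)=\int_{-\infty}^\infty dt\,e^{-i\omega t}\big\langle\Delta x(t)\overline{\Delta x(0)}\big\rangle .\tag{2}$$

The complex conjugate is included so that Eq. (2) also covers complex combinations of observables.

Adding currents to a reversible process never increases $\tau_x$ [1,2]. Aslyamov and Esposito [3] expressed the SICov and AICov through excess observables. With the geometric method of Ohga, Ito and Kolchinsky [4], they obtained

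$$\frac{2|\langle\!\langle y,x\rangle\!\rangle_-|}{\langle\!\langle x,x\rangle\!\rangle_++\langle\!\langle y,y\rangle\!\rangle_+}\le\mathcal M\equiv\max_c\frac{\tanh(|\mathcal F_c|/2n_c)}{\tan(\pi/n_c)},\tag{3}$$

where $c$ runs over the simple cycles, of length $n_c\ge3$ and affinity $\mathcal F_c$. Comparing with the equilibrium process that has the same steady state and activities, they deduced

$$\frac{\tau_x^{\rm eq}-\tau_x}{\tau_x^{\rm eq}}\le\frac{\mathcal M}{1+\mathcal M/2}.\tag{4}$$

Equation (4) concerns infinitely long measurements only. It is linear in a weak drive, whereas the gain is quadratic, and it gives no information for $\mathcal M\ge2$. In many-particle systems, $\mathcal M$ can also grow with the particle number.

Related work bounds the speed up by entropy production combined with kinetic quantities. This was done for Langevin dynamics in Ref. [5] (see also [6]) and, most recently, for jump processes by Maekawa and Ito [7]. Entropy production also constrains power spectra [8] and frequency-resolved response [9], while affinities constrain the eigenvalues of the rate matrix [4,10]. In probability theory, asymptotic variances are compared by means of the sector condition [11,12]. We are not aware of an optimal comparison between a driven process and its equilibrium partner that holds uniformly in frequency or observation time.

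In this Paper we derive such a comparison. Section II proves the central result, Eq. (17), and draws its thermodynamic consequences. These include a complete description of the attainable integrated covariances, Eq. (26). Section III treats diffusions, and Sec. IV removes the dependence on particle number for exclusion processes.

## II. Discrete space: Markov jump processes

### A. Setup

Let $\mathbb W$ be an irreducible rate matrix on finitely many states, with $W_{kl}$ the rate from $l$ to $k$. Every transition is assumed to have a reverse. The affinity of a cycle is the sum of $\ln(W_{kl}/W_{lk})$ along it. The steady state is $P$, and $\mathbb P=\mathrm{diag}(P)$.

The activities and currents are $A_{kl}=W_{kl}P_l+W_{lk}P_k$ and $J_{kl}=W_{kl}P_l-W_{lk}P_k$ for $k\neq l$, with $A_{ll}=-\sum_{k\ne l}A_{kl}$ and $J_{ll}=0$. The process, its equilibrium partner and its time reversal are given by

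$$2\mathbb{WP}=\mathbb A+\mathbb J,\qquad 2\mathbb W_{\rm eq}\mathbb P=\mathbb A,\qquad 2\tilde{\mathbb W}\mathbb P=\mathbb A-\mathbb J .\tag{5}$$

Both $\mathbb A$ and $\mathbb J$ annihilate constants. We therefore work with complex state functions modulo constants, on which the activities define the inner product

$$(Y,X)=-Y^\dagger\mathbb AX=\sum_{k<l}A_{kl}\overline{(Y_k-Y_l)}\,(X_k-X_l).\tag{6}$$

All norms refer to this product. Define two real operators by

$$(Y,\mathbb KX)=Y^\dagger\mathbb JX,\qquad (Y,\mathbb BX)=2\big\langle\overline{\Delta Y}\,\Delta X\big\rangle .\tag{7}$$

The operator $\mathbb K$ is skew-adjoint, and $\mathbb B$ is self-adjoint and positive definite. In general they do not commute. Equation (5) gives

$$-2\big\langle\bar Y\,\mathbb W^\intercal X\big\rangle=\big(Y,(1+\mathbb K)X\big).\tag{8}$$

Passing to the equilibrium partner replaces $\mathbb K$ by $0$, and time reversal replaces it by $-\mathbb K$. For all real $s$ and $\omega$,

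$$\mathrm{Re}\big(U,(1+s\mathbb K+i\omega\mathbb B)U\big)=\|U\|^2 .\tag{9}$$

In particular, $1+s\mathbb K+i\omega\mathbb B$ has an inverse of norm at most one.

### B. Excess observables

#### 1. Definition

We use the frequency-resolved version of the excess observable of Ref. [3],

$$X_m(\omega)=\int_0^\infty dt\,e^{-i\omega t}\big(\langle x(t)|m\rangle-\langle x\rangle\big),\tag{10}$$

where the conditional average starts in state $m$. It has zero mean and solves $(i\omega-\mathbb W^\intercal)X=\Delta x$. By Eq. (8), this equation reads

$$(1+\mathbb K+i\omega\mathbb B)X=\mathbb Bx .\tag{11}$$

#### 2. Linking excess observables with spectra

By stationarity, $S_x(\omega)=2\,\mathrm{Re}\langle\overline{\Delta x}\,X\rangle=\mathrm{Re}(\mathbb Bx,X)$. Equations (9) and (11) then give

$$S_x(\omega)=\|X(\omega)\|^2.\tag{12}$$

This is strictly positive for nonconstant $x$, which we assume from now on.

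#### 3. Linking excess observables with nonreciprocity

For real $x,y$ and $\omega=0$, we have $2\int_0^\infty C_{yx}\,dt=(Y,\mathbb Bx)=(Y,(1+\mathbb K)X)$. This recovers the exact relations of Ref. [3]:

$$\langle\!\langle y,x\rangle\!\rangle_+=(Y,X),\qquad\langle\!\langle y,x\rangle\!\rangle_-=(Y,\mathbb KX).\tag{13}$$

Every real $X$ is, up to a constant, the excess observable of $x=-\mathbb W^\intercal X$. The largest normalized AICov is therefore an operator norm,

$$\chi\equiv\max_{x,y}\frac{2|\langle\!\langle y,x\rangle\!\rangle_-|}{\langle\!\langle x,x\rangle\!\rangle_++\langle\!\langle y,y\rangle\!\rangle_+}=\|\mathbb K\| .\tag{14}$$

We call $\chi$ the *nonreciprocity* of the process. At $\omega=0$, Eq. (11) also gives, for real $x$,

$$X_{\rm eq}=(1+\mathbb K)X,\qquad S^{\rm eq}_x(0)=\|X\|^2+\|\mathbb KX\|^2 .\tag{15}$$

### C. Central result: Optimal comparison with equilibrium

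#### 1. Spectra at all frequencies

The driven and equilibrium spectra of any observable obey the exact relation

$$S_x(\omega)+S_x^{\rm eq}(\omega)=\mathrm{Re}\big(X_{\rm eq},\,2X+\mathbb KX\big).\tag{16}$$

It leads to our first main result. *For every real observable and every frequency,*

$$\boxed{\ \frac1{1+\chi^2}\le\frac{S_x(\omega)}{S_x^{\rm eq}(\omega)}\le1+\chi^2\ }\tag{17}$$

*In every network, some observable attains the lower bound at $\omega=0$. For complex observables,*

$$\varphi^{-2}\le\frac{S_x(\omega)}{S_x^{\rm eq}(\omega)}\le\varphi^2,\qquad\varphi=\frac{\chi+\sqrt{4+\chi^2}}2 .\tag{18}$$

Because Eq. (18) covers all complex combinations, it compares the full matrices of cross-spectra.

*Proof—*Fix $\omega$ and write $S=S_x(\omega)$, $r=S/S^{\rm eq}$ and $\mathbb G=1+i\omega\mathbb B$. For the three processes in Eq. (5), Eq. (11) gives

$$(\mathbb G+\mathbb K)X=\mathbb GX_{\rm eq}=(\mathbb G-\mathbb K)\tilde X .\tag{19}$$

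Hence $\mathbb G(X_{\rm eq}-X)=\mathbb KX$. Take the inner product with $X_{\rm eq}-X$, and use Eq. (9) and $\mathrm{Re}(X,\mathbb KX)=0$:

$$\|X_{\rm eq}-X\|^2=\mathrm{Re}(X_{\rm eq},\mathbb KX).$$

Expanding the left side proves Eq. (16). The operator $\mathbb B$, which carries all the time scales, has dropped out.

Since $\|2X+\mathbb KX\|^2\le(4+\chi^2)S$, the Cauchy–Schwarz inequality in Eq. (16) gives $r+r^{-1}\le2+\chi^2=\varphi^2+\varphi^{-2}$. This is Eq. (18).

Now let $x$ be real. Its autocorrelation is unchanged by time reversal, so $\|\tilde X\|^2=S$. Set $U=(X+\tilde X)/2$ and $V=(X-\tilde X)/2$. The parallelogram law gives $\|U\|^2+\|V\|^2=S$. Averaging Eq. (16) with its time-reversed version gives

$$S+S^{\rm eq}=\mathrm{Re}\big(X_{\rm eq},\,2U+\mathbb KV\big).\tag{20}$$

Equation (19) implies $\mathbb GV=-\mathbb KU$. By Eq. (9),

$$\|V\|^2=-\mathrm{Re}(V,\mathbb KU)=\mathrm{Re}(U,\mathbb KV).$$

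It follows that $\|V\|\le\chi\|U\|$, and thus $\|V\|^2\le\chi^2S/(1+\chi^2)$. The same identity fixes the cross term in

$$\|2U+\mathbb KV\|^2=4\|U\|^2+4\|V\|^2+\|\mathbb KV\|^2\le\Big(4+\frac{\chi^4}{1+\chi^2}\Big)S .$$

The Cauchy–Schwarz inequality in Eq. (20) now yields

$$r+\frac1r\le2+\frac{\chi^4}{1+\chi^2}=(1+\chi^2)+\frac1{1+\chi^2},$$

which is Eq. (17). Finally, choose a real $X$ with $\|\mathbb KX\|=\chi\|X\|$ and take $x=-\mathbb W^\intercal X$. Equation (15) gives $S_x^{\rm eq}(0)=(1+\chi^2)S_x(0)$. ∎

*Novelty remark—*The number $\chi$ is the sector constant of the antisymmetric part of the generator. At $\omega=0$, the lower bound in Eq. (17) is a standard consequence of the sector condition [12]. That argument does not control the term $i\omega\mathbb B$, and a direct estimate of Eq. (19) gives only the factor $(1+\chi)^2$. What is new is that the zero-frequency constant survives at all frequencies and in both directions. Half-sums and half-differences of direct and adjoint solutions are a known device in homogenization theory [13].

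#### 2. Measurements of finite duration

A linear measurement of a real observable has the form $O=\int x(t)\,h(dt)$, with $h$ a finite signed measure. Examples are the average over a time $T$, an average over arbitrary sampling times, and the increment $x(t)-x(0)$.

Its steady-state variance is $\int|\hat h(\omega)|^2S_x(\omega)\,d\omega/2\pi$, where $\hat h$ is the Fourier transform of $h$. Integrating Eq. (17) gives

$$\frac{\mathrm{Var}^{\rm eq}\,O}{1+\chi^2}\le\mathrm{Var}\,O\le(1+\chi^2)\,\mathrm{Var}^{\rm eq}\,O .\tag{21}$$

No choice of duration or sampling scheme can therefore gain more from the currents than the best observable gains in an infinitely long measurement.

#### 3. Shape of a single spectrum

The same constant restricts a spectrum without reference to the equilibrium partner. Our second main result, proved in Appendix A, is that *for any real or complex observable and $0\le\omega_1<\omega_2$,*

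$$\frac{(\omega_1/\omega_2)^2}{1+\chi^2}\le\frac{S_x(\omega_2)}{S_x(\omega_1)}\le1+\chi^2 .\tag{22}$$

*Moreover, at every $\omega>0$ the local exponent $\alpha=-d\ln S_x/d\ln\omega$ satisfies*

$$\alpha(\alpha-2)\le\chi^2 .\tag{23}$$

At equilibrium this reduces to $0\le\alpha\le2$, the familiar property of a sum of Lorentzians centered at zero.

### D. Thermodynamic tradeoffs

#### 1. Optimal geometric bound on the speed up

Equation (3) states that $\chi\le\mathcal M$. Since $\tanh u\le u\le\tan u$ on $[0,\pi/2)$, we also have $\mathcal M\le\mathcal F/2\pi$, where $\mathcal F=\max_c|\mathcal F_c|$. Every linear measurement thus obeys

$$\boxed{\ \frac{\mathrm{Var}^{\rm eq}\,O}{\mathrm{Var}\,O}\le1+\mathcal M^2\le1+\Big(\frac{\mathcal F}{2\pi}\Big)^2\ }\tag{24}$$

and the inverse ratio obeys the same bound.

For long time averages, the right side of Eq. (4) is replaced by $\mathcal M^2/(1+\mathcal M^2)$. This is strictly smaller for every $\mathcal M>0$, because $1-\mathcal M+\mathcal M^2/2>0$. It is quadratic near equilibrium and stays below one at any drive.

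Appendix B shows that *for every graph and every prescribed set of cycle affinities, the supremum of the speed up over rates, observables and measurements is exactly $1+\mathcal M^2$.* It also treats the opposite effect, the amplification of noise at nonzero frequency. There we show that $1+\mathcal M^2$ is optimal for $\mathcal M<1$. For larger $\mathcal M$ we establish optimality only up to a factor of two.

*Entropy production remark—*Maekawa and Ito [7] proved, for all $x$,

$$\tau_x^{\rm eq}/\tau_x\le1+\kappa\tau_*^2\dot\sigma/4 .$$

Here $\dot\sigma$ is the entropy production rate, $\tau_*$ is the inverse spectral gap of $\mathbb W_{\rm eq}$, and $\kappa=\max_{k\ne l}A_{kl}/(2P_kP_l)$. Because $1+\chi^2$ is attained, their result implies $\chi^2\le\kappa\tau_*^2\dot\sigma/4$. Equations (17) and (21) then extend their tradeoff to all frequencies and durations with no loss in the constant.

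The affinity bound can be much tighter. On a uniform ring of $n$ states, $\kappa\tau_*^2\dot\sigma/4=\mathcal F\tanh(\mathcal F/2n)/[32\sin^4(\pi/n)]$. This grows as $n^3$ at fixed $\mathcal F$, while $\mathcal M^2$ is bounded and exact.

#### 2. Inferring affinities from one observable

Equations (22) and (23) give

$$\Big(\frac{\mathcal F}{2\pi}\Big)^2\ge\mathcal M^2\ge\max\Big\{\frac{S_x(\omega_2)}{S_x(\omega_1)}-1,\ \alpha(\alpha-2)\Big\}.\tag{25}$$

This needs one scalar time series and no knowledge of the network. For example, a spectrum that falls as $\omega^{-3}$ at any one frequency requires a cycle of affinity at least $2\pi\sqrt3$.

#### 3. Complete set of bounds on integrated covariances

Take $d$ real observables $x^a$, linearly independent modulo constants. Let $(\Sigma_\pm)_{ab}=\langle\!\langle x^a,x^b\rangle\!\rangle_\pm$, and let $\Sigma_+^{\rm eq}$ be the equilibrium SICov matrix. Our third main result determines which such matrices can occur.

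*Fix $M\ge0$. Let $\Sigma_+$ and $\Sigma_+^{\rm eq}$ be real, symmetric and positive definite, and let $\Sigma_-$ be real and antisymmetric. They are realized by some finite network with $\mathcal M\le M$ if and only if*

$$\boxed{\ \Sigma_-^\intercal\,\Sigma_+^{-1}\,\Sigma_-\ \preceq\ \Sigma_+^{\rm eq}-\Sigma_+\ \preceq\ M^2\,\Sigma_+\ }\tag{26}$$

*in the order of quadratic forms.*

*Proof—*For $v\in\mathbb R^d$, put $X=\sum_av_aX^a$. By Eq. (15), the middle form equals $\|\mathbb KX\|^2$, which is at most $M^2\|X\|^2$. By Eq. (13), the left form is the squared norm of the projection of $\mathbb KX$ onto the span of the $X^a$. This proves necessity. Appendix C constructs a network for every admissible triple. ∎

For two observables, Eq. (26) implies

$$\langle\!\langle y,x\rangle\!\rangle_-^2\le\langle\!\langle y,y\rangle\!\rangle_+\big[\langle\!\langle x,x\rangle\!\rangle_+^{\rm eq}-\langle\!\langle x,x\rangle\!\rangle_+\big]\le\mathcal M^2\langle\!\langle x,x\rangle\!\rangle_+\langle\!\langle y,y\rangle\!\rangle_+ .\tag{27}$$

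A measured AICov thus guarantees a minimal speed up, and the affinity caps it. Both Eq. (3) and Eq. (4) follow from Eq. (27). Any other universal inequality among these three matrices at bounded $\mathcal M$ must follow from Eq. (26).

#### 4. Example: Three-state motor

With three states, the space of functions modulo constants is two-dimensional, so $\mathbb K^2=-\chi^2$. Every observable then has $\tau_x^{\rm eq}/\tau_x=1+\chi^2$, where

$$\chi^2=\det\mathbb K=\frac{J_{21}^2}{A_{12}A_{23}+A_{23}A_{31}+A_{31}A_{12}} .$$

The motor of Ref. [3] has $W_{21}=1/W_{12}=u=e^{\Delta\mu/2}$ and all other rates equal to one. Its steady state is proportional to $(1+2/u,\,1+2u,\,1+u+1/u)$, which gives

$$\chi^2=\frac{z^2-4}{7z^2+28z+24},\qquad z=2\cosh\frac{\Delta\mu}2 .\tag{28}$$

At $\Delta\mu=2$ the relative speed up is $3.0\%$. Equation (24) bounds it by $3.3\%$, while Eq. (4) gives $17\%$.

## III. Continuum limit: Diffusion

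### A. Setup

Consider $\partial_tp=-\nabla\cdot\boldsymbol j$ with $\boldsymbol j=D(\boldsymbol fp-\nabla p)$. The force $\boldsymbol f$ is smooth, and the diffusion matrix $D$ is smooth and uniformly positive definite. The domain is a torus or a smooth bounded connected region with reflecting boundary. From here on, $p$ and $\boldsymbol j$ denote steady-state values. The equilibrium partner has the same $p$ and $D$ and no current.

The backward generator is $p^{-1}\nabla\cdot(pD\nabla X)+p^{-1}\boldsymbol j\cdot\nabla X$. Integration by parts gives Eq. (8) with

$$(Y,X)=2\int d\boldsymbol q\;p\,\nabla\bar Y\cdot D\nabla X,\qquad(Y,\mathbb KX)=\int d\boldsymbol q\;\boldsymbol j\cdot(X\nabla\bar Y-\bar Y\nabla X).\tag{29}$$

These are the continuum SICov and AICov forms of Ref. [3]. By the Poincaré inequality, $\mathbb K$ and $\mathbb B$ are bounded on the Sobolev space $H^1$ modulo constants. The proofs of Eqs. (16)–(23) use only this Hilbert-space structure, so they apply unchanged, with a supremum in Eq. (14).

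### B. Continuum geometric bound

*On a circle, $\chi=\mathcal F/2\pi$ with $\mathcal F=|\oint f\,dq|$. In a planar region,*

$$\chi\le\frac1{2\pi}\sup_\gamma\mathcal F_\gamma,\qquad\mathcal F_\gamma=\oint_\gamma\boldsymbol f\cdot d\boldsymbol q,\tag{30}$$

*where $\gamma$ runs over the closed streamlines of $\boldsymbol j$.*

*Proof—*Parametrize a closed streamline by $d\boldsymbol q/ds=\boldsymbol j$, and set $du=\boldsymbol j\cdot(pD)^{-1}\boldsymbol j\,ds$. Since $(pD)^{-1}\boldsymbol j=\boldsymbol f-\nabla\ln p$, the variable $u$ has period $\mathcal F_\gamma$. For complex $Z$,

$$\Big|\oint du\;\mathrm{Im}\,\bar Z\partial_uZ\Big|\le\frac{\mathcal F_\gamma}{2\pi}\oint du\,|\partial_uZ|^2\le\frac{\mathcal F_\gamma}{2\pi}\oint ds\;p\,\nabla\bar Z\cdot D\nabla Z .\tag{31}$$

The first step follows from the Fourier series in $u$, and the second from the Cauchy–Schwarz inequality. As $\mathbb K$ is skew-adjoint, $\chi=\sup_Z|(Z,\mathbb KZ)|/\|Z\|^2$. On a circle, $Z=e^{2\pi iu/\mathcal F}$ saturates both steps, which proves the first claim.

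In the plane, $\boldsymbol j$ is divergence free and tangent to the boundary. It therefore has a single-valued stream function $\psi$ that is constant on each boundary component. By Sard's theorem, almost every level set of $\psi$ is a finite union of closed streamlines. The coarea formula gives $d\boldsymbol q=d\psi\,ds$ on $\{\boldsymbol j\ne0\}$. Integrating Eq. (31) over $\psi$ proves Eq. (30). ∎

For a particle on a ring, the largest speed up is thus exactly $1+(\mathcal F/2\pi)^2$, whatever the potential and the mobility.

## IV. Application

We now consider $k$ particles hopping with exclusion on a connected graph of more than $k$ sites. A particle crosses the oriented bond $e$ at rate $w_e>0$ if the target site is empty. We assume that the rates are *balanced*: at each site, the incoming and outgoing rates have equal sums. The uniform distribution on configurations is then stationary. This class contains the asymmetric exclusion process on a ring.

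For such a system, Eq. (3) involves all cycles of configuration space. Take a uniform ring with $n$ sites, $k\le n-3$ particles and single-particle affinity $\mathcal F$. Advance a compact block of particles by one site, front particle first, and repeat this $n$ times. The result is a simple cycle of length $nk$ and affinity $k\mathcal F$. Hence

$$\mathcal M\ge\tanh(\mathcal F/2n)\cot(\pi/nk)\ge k\,\mathcal M_1,$$

where $\mathcal M_1$ is the constant of Eq. (3) for one particle.

Our fourth main result removes this growth. *On every graph with balanced rates, and for every $k$,*

$$\boxed{\ \chi\le\mathcal M_1\ }\tag{32}$$

*with equality on uniform rings at every filling.* Equations (17), (18) and (21)–(23) therefore hold with $\mathcal M_1$ for arbitrary many-body observables.

*Proof—*Let $Z$ be a complex function of the configuration $\eta$. For distinct sites $u,v$, adjacent or not, define

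$$D_{uv}=\sum_\eta|Z_{\eta'}-Z_\eta|^2,\qquad Q_{uv}=\sum_\eta\mathrm{Im}(\bar Z_\eta Z_{\eta'}).$$

The sums run over configurations with $u$ occupied and $v$ empty, and $\eta'$ results from moving that particle to $v$. Thus $D_{uv}=D_{vu}$ and $Q_{uv}=-Q_{vu}$.

Orient each bond so that $g_e=w_e-w_{-e}\ge0$, and put $a_e=w_e+w_{-e}$. Then

$$\frac{|(Z,\mathbb KZ)|}{\|Z\|^2}=\frac{2\,|\sum_eg_eQ_e|}{\sum_ea_eD_e}.$$

Conjugating $Z$ reverses the sign of $Q$. It therefore suffices to show $2\sum_eg_eQ_e\le\mathcal M_1\sum_ea_eD_e$.

*Triangles.* Let $\beta_1,\beta_2,\beta_3>0$ sum to $\pi$, and write $c_m=\cot\beta_m$. For complex $z_1,z_2,z_3$, with $z_4=z_1$, the Neuberg–Pedoe inequality [14] reads

$$2\sum_m\mathrm{Im}(\bar z_mz_{m+1})\le\sum_mc_m|z_{m+1}-z_m|^2 .\tag{33}$$

To verify it, put $\xi=z_2-z_1$ and $\zeta=z_3-z_2$. The right side minus the left side is

$$(c_1+c_3)|\xi|^2+(c_2+c_3)|\zeta|^2+2\,\mathrm{Re}\big[(c_3+i)\bar\xi\zeta\big].$$

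This Hermitian form has positive diagonal entries and determinant $c_1c_2+c_2c_3+c_3c_1-1=0$, so it is nonnegative.

Now take three sites $u,v,w$ and freeze all other occupations. If the three sites are all empty or all full, no move among them is possible. With one or two particles there are three configurations. The moves $u\to v$, $v\to w$ and $w\to u$ join these into a directed triangle, each move being used once. Applying Eq. (33) and summing over the frozen occupations gives

$$2(Q_{uv}+Q_{vw}+Q_{wu})\le c_1D_{uv}+c_2D_{vw}+c_3D_{wu}.\tag{34}$$

*Cycles.* Consider a cycle of sites $1,\dots,n$, with angles $\beta_m>0$ on the bonds $(m,m+1)$ that sum to $\pi$. Let $\gamma_m=\beta_1+\dots+\beta_{m-1}$. For $m=2,\dots,n-1$, apply Eq. (34) to the sites $(1,m,m+1)$ with the angles $(\gamma_m,\beta_m,\pi-\gamma_{m+1})$, and add the results. Every diagonal cancels, because $Q$ is antisymmetric and $\cot(\pi-\gamma)=-\cot\gamma$. What remains is

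$$2\sum_{e\in c}Q_e\le\sum_{e\in c}\cot\beta_e\,D_e .\tag{35}$$

*Networks.* Balance means that $g$ is divergence free. Hence $g_e=\sum_{c\ni e}g_c$, with weights $g_c>0$ on simple cycles that follow the bond orientations [15]. On these cycles, $g_e/a_e=\tanh(f_e/2)$ with $f_e=\ln(w_e/w_{-e})>0$.

For each cycle, choose $m_c>0$ so that the angles $\beta_e=\arctan[\tanh(f_e/2)/m_c]$ sum to $\pi$. This is possible because $n_c\ge3$. Each angle is a concave function of $f_e$, so Jensen's inequality gives

$$\pi\le n_c\arctan\big[\tanh(\mathcal F_c/2n_c)/m_c\big],$$

and hence $m_c\le\mathcal M_1$. Since $\cot\beta_e=m_ca_e/g_e$, Eq. (35) yields

$$2\sum_eg_eQ_e\le\sum_cg_cm_c\sum_{e\in c}\frac{a_e}{g_e}D_e\le\mathcal M_1\sum_ea_eD_e .$$

*Equality.* On a uniform ring take $Z_\eta=\exp(2\pi i\sum_mm\eta_m/n)$. Every forward hop multiplies $Z$ by $e^{2\pi i/n}$, so $|(Z,\mathbb KZ)|/\|Z\|^2=(g/a)\cot(\pi/n)=\mathcal M_1$. ∎

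*Novelty remark—*For $k=1$ and hopping rates $W_{ml}P_l$, this argument reproves the inequality of Refs. [3,4]. For weighted polygon inequalities of a related kind, see Ref. [16]. Varadhan [11] used cycle decompositions to obtain a sector constant for mean-zero exclusion on $\mathbb Z^d$. Equation (32) holds on any graph and gives the optimal constant in terms of the affinities.

## V. Concluding remarks

A single number, the largest normalized AICov, fixes the largest factor by which steady currents can change the fluctuations of a state observable on any time scale. The resulting affinity bound on the speed up cannot be improved on any graph, and at zero frequency Eq. (26) gives all the universal constraints. Equation (25) turns these bounds into a test that needs only one measured spectrum.

Two questions remain open. For jump networks with $\mathcal M>1$, we have located the largest noise amplification only between $(1+\mathcal M^2)/2$ and $1+\mathcal M^2$. Our many-body bound relies on balanced rates, so it does not cover boundary-driven lattice gases with correlated steady states.

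## Appendix A: Derivation of Eqs. (22) and (23)

Write $X_a=X(\omega_a)$, $\mathbb T=1+\mathbb K$, $\rho=\omega_1/\omega_2$, $\epsilon=(1-\rho)/2$ and $R=X_2-\rho X_1$. Equation (11) gives $(\mathbb T+i\omega_1\mathbb B)X_1=(\mathbb T+i\omega_2\mathbb B)X_2$, and therefore

$$(\mathbb T+i\omega_2\mathbb B)R=2\epsilon\,\mathbb TX_1,\qquad(\mathbb T+i\omega_1\mathbb B)R=2\epsilon\,\mathbb TX_2 .$$

By Eq. (9), $\|R\|^2=2\epsilon\,\mathrm{Re}(R,\mathbb TX_a)$ for $a=1,2$. Completing the square,

$$\|R-\epsilon\mathbb TX_a\|=\epsilon\|\mathbb TX_a\|\le\epsilon\sqrt{1+\chi^2}\,\|X_a\| .$$

Next decompose

$$X_2=(1-\epsilon+\epsilon\mathbb K)X_1+(R-\epsilon\mathbb TX_1),$$

$$\rho X_1=(1-\epsilon-\epsilon\mathbb K)X_2-(R-\epsilon\mathbb TX_2).$$

The triangle inequality and Eq. (12) give

$$\frac{\rho^2}{\lambda^2}\le\frac{S_x(\omega_2)}{S_x(\omega_1)}\le\lambda^2,\qquad\lambda=\sqrt{(1-\epsilon)^2+\epsilon^2\chi^2}+\epsilon\sqrt{1+\chi^2}.\tag{A1}$$

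Since $\epsilon\le1-\epsilon$, we have $\lambda\le\sqrt{1+\chi^2}$, which proves Eq. (22).

As $\omega_2\to\omega_1>0$, we have $\ln(\omega_2/\omega_1)=2\epsilon+O(\epsilon^2)$ and $\ln\lambda=\epsilon(\sqrt{1+\chi^2}-1)+O(\epsilon^2)$. Equation (A1) becomes $|\alpha-1|\le\sqrt{1+\chi^2}$, which is Eq. (23).

## Appendix B: Saturation of the bounds

*Rings.* Take $n$ states, any positive distribution $P$, and rates $W_{m\pm1,m}=(A\pm J)/(2P_m)$ with $J/A=\tanh(\mathcal F/2n)$. Then $P$ is stationary, and every edge has activity $A$ and current $J$. For $Z_m=e^{iqm}$ with $q=2\pi/n$,

$$-\mathbb AZ=2A(1-\cos q)Z,\qquad\mathbb JZ=-2iJ\sin q\,Z,\qquad\mathbb KZ=-i\mathcal MZ .\tag{B1}$$

Hence $\chi=\mathcal M$, and long time averages achieve the speed up $1+\mathcal M^2$.

*Arbitrary graphs.* The transformations $W_{kl}\to e^{B_{kl}+(E_l-E_k)/2}W_{kl}$, with $B_{kl}=B_{lk}$, preserve all affinities. Use them to set the rates along a maximizing cycle $c$ to $e^{\pm\mathcal F_c/2n_c}$. Then multiply all other rates by $\delta$, and normalize the stationary weights so that they sum to one on $c$.

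After division by $\delta$, the balance equations outside $c$ do not depend on $\delta$. By irreducibility, they express the outside weights as fixed linear combinations of those on $c$, so all weights stay bounded. The balance equations on $c$ are then those of the uniform ring up to $O(\delta)$.

As $\delta\to0$, the weights on $c$ become uniform and all other activities and currents vanish. Extending $Z$ by zero outside $c$ gives $|(Z,\mathbb KZ)|/\|Z\|^2\to\mathcal M$. Thus $\chi\to\mathcal M$, which proves the optimality of Eq. (24).

*Uniform rings at nonzero frequency.* If $P$ is uniform, then $\mathbb BZ=bZ$ for some $b>0$, and $S_Z(\omega)\propto[1+(\omega b-\mathcal M)^2]^{-1}$.

- The two bounds in Eq. (18) are attained at $\omega b=\varphi$ and $\omega b=-1/\varphi$.
- Setting $\omega b-\mathcal M=\tan(\vartheta/2)$ gives $1-\alpha=\cos\vartheta-\mathcal M\sin\vartheta$, so Eq. (23) is attained.
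- For $x=\mathrm{Re}\,Z$, we have $S_x(\omega)=[S_Z(\omega)+S_Z(-\omega)]/4$. At $\omega b=\mathcal M$, this gives $S_x/S_x^{\rm eq}>(1+\mathcal M^2)/2$.

*Two time scales.* Take $n=4$ with $P_0=P_2$ and $P_1=P_3$. Then $\mathcal M=\tanh(\mathcal F/8)$ can have any value in $[0,1)$. The functions $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$ are eigenvectors of $\mathbb B$, with eigenvalues $b_1=P_0/A$ and $b_2=P_1/A$. For $x=\mathrm{Re}\,Z$, Eq. (11) closes on their span and gives

$$\frac{S_x(\omega)}{\|\mathbb Bx\|^2}=\mathrm{Re}\Big[1+i\omega b_1+\frac{\chi^2}{1+i\omega b_2}\Big]^{-1},\qquad\frac{S^{\rm eq}_x(\omega)}{\|\mathbb Bx\|^2}=\frac1{1+\omega^2b_1^2}.\tag{B2}$$

When $\omega b_1\to\infty$ and $\omega b_2\to0$, the ratio $S_x/S_x^{\rm eq}$ tends to $1+\chi^2$. This saturates the upper bound in Eq. (17). Comparing this frequency window with $\omega\to\infty$ saturates the lower bound in Eq. (22). When $\omega b_1\to0$ and $\omega b_2\to\infty$, we have $S_x(\omega)/S_x(0)\to1+\chi^2$, which saturates the upper bound in Eq. (22).

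*Diffusions.* On $\mathbb R^2$, take $D=1$, a centered Gaussian $p$ with covariance $\mathrm{diag}(b_1,b_2)$, and $\boldsymbol j=m(\partial_2p,-\partial_1p)$ with $m\ge0$. This is an Ornstein–Uhlenbeck process, and $\mathbb B$ is bounded by the Gaussian Poincaré inequality. Integration by parts gives

$$(Y,\mathbb KX)=2m\,\langle\partial_1X\,\partial_2\bar Y-\partial_2X\,\partial_1\bar Y\rangle .$$

It follows that $\chi=m$, $\mathbb Kq_1=mq_2$ and $\mathbb Kq_2=-mq_1$. We also have $\mathbb Bq_a=b_aq_a$, so Eq. (B2) holds for $x=q_1$. Both sides of Eqs. (17) and (22) are therefore optimal for every value of $\chi$.

## Appendix C: Sufficiency of Eq. (26)

A linear change of observables reduces the problem to $\Sigma_+=1$. By Eq. (26), the matrices

$$C=(\Sigma_+^{\rm eq}-1-\Sigma_-^\intercal\Sigma_-)^{1/2},\qquad R=(M^2-\Sigma_-^\intercal\Sigma_-)^{1/2}$$

exist and satisfy $C^2\preceq R^2$. Hence $\Gamma=CR^+$, with $R^+$ the pseudoinverse, has norm at most one and obeys $\Gamma R=C$. Following the idea of norm-preserving dilations [17], define

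$$K=\begin{pmatrix}1&0\\0&\Gamma\end{pmatrix}\begin{pmatrix}\Sigma_-&-R\\R&-\Sigma_-\end{pmatrix}\begin{pmatrix}1&0\\0&\Gamma^\intercal\end{pmatrix}.$$

Because $R$ commutes with $\Sigma_-$, the middle factor is an antisymmetric matrix whose square is $-M^2$. Thus $K$ is antisymmetric and $\|K\|\le M$. Its first block column consists of $\Sigma_-$ and $C$. The first $d$ unit vectors therefore satisfy

$$e_a\cdot Ke_b=(\Sigma_-)_{ab},\qquad Ke_a\cdot Ke_b=(\Sigma_+^{\rm eq}-1)_{ab}.\tag{C1}$$

In a suitable orthonormal basis, $K$ consists of $d$ antisymmetric $2\times2$ blocks with norms $m_1,\dots,m_d\le M$. Choose $n\ge3$ with $\cot(\pi/n)>M$. Join $d$ rings of $n$ states at their state $0$, and give ring $r$ the forward and backward rates $1\pm m_r\tan(\pi/n)$. The steady state is uniform. The rings are the only simple cycles, so $\mathcal M=\max_rm_r\le M$.

Let $Z^r$ equal $e^{2\pi im/n}$ at state $m$ of ring $r$, and $1$ elsewhere. Equation (B1) gives $\mathbb KZ^r=-im_rZ^r$. The $2d$ real and imaginary parts of the $Z^r$ are mutually orthogonal in the product (6), with equal norms within each pair. There is therefore an isometry $\iota$ from $\mathbb R^{2d}$ onto their real span such that $\mathbb K\iota=\iota K$.

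Set $X^a=\iota e_a$ and $x^a=-\mathbb W^\intercal X^a$. By Eqs. (13), (15) and (C1), these observables have the prescribed $\Sigma_+$, $\Sigma_-$ and $\Sigma_+^{\rm eq}$.
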